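\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Stable patterns in the SKT system:\\ the exact range of reaction coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-homogeneous steady states of the Shigesada--Kawasaki--Teramoto (SKT) system have been obtained by computer-assisted proofs for selected parameter values, and by analytic methods under various inequalities on the reaction coefficients. We determine exactly which reaction coefficients allow for such steady states, on rectangular domains of any dimension. There are only two exceptions: the species do not compete with each other, or their per capita growth rates are proportional. In these two cases every positive steady state is constant, whatever the diffusion coefficients. In all other cases there is a linearly stable non-homogeneous positive steady state for an open set of diffusion coefficients. If moreover one species can invade the other, arbitrarily many stable steady states can coexist. This covers the whole weak competition regime, including the range where no Turing instability is possible. The proofs do not use a computer.
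\end{abstract}

\section{Introduction}

\subsection{Context}

The SKT system~\cite{SKT} describes two competing species whose motility depends on the local densities $u$ and $v$:
\begin{equation}
\label{eq:SKT}
\left\{
\begin{aligned}
&\partial_t u=\Delta\big((d_1+d_{11}u+d_{12}v)u\big)+(r_1-a_1u-b_1v)u &&\text{on }\Omega,\\
&\partial_t v=\Delta\big((d_2+d_{21}u+d_{22}v)v\big)+(r_2-b_2u-a_2v)v &&\text{on }\Omega,\\
&\partial_n u=\partial_n v=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
We abbreviate it as $\partial_tU=\Delta\Phi(U)+R(U)$, with $U=(u,v)$, $\Phi=(\Phi_1,\Phi_2)$ and $R=(f,g)$. The reaction coefficients always satisfy $r_i,a_i>0$ and $b_i\geq0$. The vector $d$ of the six diffusion coefficients is called \emph{admissible} if $d_1,d_2>0$ and $d_{ij}\geq0$. A \emph{pattern} is a nonconstant steady state $U\in C^2(\overline\Omega)$ with $u,v>0$ on $\overline\Omega$. It is \emph{stable} if the linearization of~\eqref{eq:SKT} at $U$ has no eigenvalue with nonnegative real part.

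The model was designed to show that nonlinear diffusion can segregate competing species. A basic question is therefore: \emph{for which reaction coefficients can diffusion produce a pattern, and a stable one?} The answer involves the invasion rates
\begin{equation*}
\rho_1=r_1-\frac{b_1r_2}{a_2},\qquad \rho_2=r_2-\frac{b_2r_1}{a_1},
\end{equation*}
which are the growth rates of each species when it is rare and the other one is at equilibrium. They are both positive under weak competition and both negative under strong competition. They have opposite signs when the reaction terms alone always select the same species. They both vanish exactly when $(r_1,a_1,b_1)$ and $(r_2,b_2,a_2)$ are proportional.

\subsection{Known results on steady states}

Set $A=r_1/r_2$, $B=a_1/b_2$ and $C=b_1/a_2$. Patterns have been obtained in three main ways, and each statement below has a counterpart in which the species are exchanged.
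\begin{enumerate}
\item Bifurcation and degree theory start from a positive constant steady state~\cite{MK,LN96,BKS,Kuto}. Under weak competition ($C<A<B$), they use a Turing instability, which requires $A>(B+C)/2$ or its counterpart.
\item Singular limits give solutions of large amplitude. Transition layers were constructed in~\cite{MNTT}, under conditions on the reaction coefficients, and their stability was studied in~\cite{Kan}. The limit $d_{12}\to\infty$ was analyzed in~\cite{LN99,LNY04}. On an interval it yields spikes when $A>(B+3C)/4$~\cite{WX}, and stable patterns when $A>B$~\cite{NWX}. See~\cite{KW,LNY15} for higher dimensions, and~\cite{LTW,KutoWu} for recent results and further references.
\item Computer-assisted proofs locate steady states very precisely for given parameters. The main existence theorems of Breden~\cite[Section 3.4]{Bre} do so on $(0,1)$ for four parameter sets, which include non-triangular cases ($d_{12}d_{21}\neq0$) and a case with $\rho_1\rho_2<0$. Stability is left open there. Branches and bifurcation points have since been validated in~\cite{BH,BSW}.
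\end{enumerate}
In the other direction, nonexistence is known under restrictions on the diffusion coefficients~\cite{LN96,LTaoW}, and when $b_1=b_2=0$~\cite{CJ}.

These results leave an open region of reaction coefficients undecided. Take for instance
\begin{equation}
\label{eq:example}
r_1=r_2=a_1=a_2=1,\qquad b_1=b_2=b\in(0,1).
\end{equation}
No amount of cross-diffusion destabilizes the constant state~\cite[Section 2]{BKS}, and the condition for spikes reads $b>1/3$. For $b\leq1/3$ we are not aware of any earlier existence result, even for an unstable pattern.

\subsection{A complete classification}

Unless stated otherwise, $\Omega=\prod_{i=1}^n(0,L_i)$ with $n\geq1$, which is the class of domains considered in~\cite{Bre}.

\begin{theorem}
\label{th:main}
For any reaction coefficients, the following statements are equivalent.
\begin{enumerate}
\item[(i)] For some admissible $d$, system~\eqref{eq:SKT} has a pattern.
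\item[(ii)] For all $d$ in a nonempty open subset of $(0,\infty)^6$, system~\eqref{eq:SKT} has a stable pattern.
\item[(iii)] $(b_1,b_2)\neq(0,0)$ and $(\rho_1,\rho_2)\neq(0,0)$.
\end{enumerate}
The implication (i)$\Rightarrow$(iii) also holds on every bounded connected $C^2$ domain.
\end{theorem}

\begin{theorem}
\label{th:many}
Assume that $(b_1,b_2)\neq(0,0)$ and $\max(\rho_1,\rho_2)>0$. For every $N\geq1$ there is a nonempty open subset of $(0,\infty)^6$ on which~\eqref{eq:SKT} has at least $N$ distinct stable patterns.
\end{theorem}

Some comments on the scope of these results are in order.
\begin{itemize}
\item Theorem~\ref{th:many} applies to~\eqref{eq:example} for every $b\in(0,1)$, and to the reaction coefficients of all four parameter sets of~\cite{Bre}. Its proof uses both cross-diffusion terms, see Remark~\ref{rem:d21}.
\item The diffusion coefficients are produced by the proofs. We do not recover the numerical enclosures of~\cite{Bre}, which concern prescribed values of $d$.
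\item By the principle of linearized stability~\cite{Dra}, stable patterns are locally exponentially attracting in $W^{1,q}$, $q>n$.
\item Two questions remain open: whether (iii) implies (i) on every smooth domain, and whether the conclusion of Theorem~\ref{th:many} holds under strong competition.
\end{itemize}

Section~\ref{sec:not} collects notations and a perturbation lemma. Section~\ref{sec:rare} treats the simplest case, $\rho_2<0$. Section~\ref{sec:layers} contains the main construction, for $\rho_1>0$. The two exceptional cases are studied in Section~\ref{sec:non}, and the theorems are deduced in Section~\ref{sec:end}.

\section{Notations and preliminaries}
\label{sec:not}

Functions satisfying Neumann conditions are identified with their even periodic extensions. From now on $C$ and $c$ denote positive constants, $\Vert\cdot\Vert$ is the supremum norm, $\Vert\cdot\Vert_2$ the $L^2$ norm, $\av{\cdot}$ the mean value, and $z^*$ the complex conjugate of $z$.

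Let $L$ be the length of a longest side of $\Omega$, and $x\in(0,L)$ the corresponding coordinate. We will construct patterns which depend only on $x$. By separation of variables, their stability is decided by the one-dimensional eigenvalue problems in which $\Delta$ is replaced by $\partial_x^2-\mu$. Here $\mu$ ranges over the Neumann eigenvalues of the cross-section, so that
\begin{equation}
\label{eq:mu}
\mu=0\qquad\text{or}\qquad\mu\geq\pi^2/L^2.
\end{equation}
The next lemma allows us to work with some diffusion coefficients equal to zero.

\begin{lemma}
\label{lem:open}
Let $d\in[0,\infty)^6$, and let $U$ be a stable pattern with $\det D\Phi(U)>0$ on $\overline\Omega$. For every $d'$ close to $d$ there is a stable pattern $U'$, and $U'\to U$ in $C^2$ as $d'\to d$.
\end{lemma}
\begin{proof}
The matrix $D\Phi(U)$ has nonnegative entries and positive determinant, hence positive eigenvalues. The linearization $\mathcal A$ at $U$ is therefore normally elliptic. By the standard theory~\cite{Ama}, $\mathcal A-\lambda$ is Fredholm of index zero, and
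\begin{equation*}
\Vert h\Vert_{H^2}\leq C\Vert(\mathcal A-\lambda)h\Vert_2
\end{equation*}
for $\Re\lambda\geq0$ and $|\lambda|$ large. Since $U$ is stable, this estimate extends to the whole half-plane $\Re\lambda\geq0$. The implicit function theorem in H\"older spaces provides $U'$. The linearization at $U'$ is close to $\mathcal A$ as an operator from $H^2$ to $L^2$, so it satisfies the same estimate with constant $2C$.
\end{proof}

\section{A first case: one rare species}
\label{sec:rare}

In this section we prove the following.

\begin{proposition}
\label{prop:rare}
If $\rho_2<0$, then~\eqref{eq:SKT} has a stable pattern for some admissible $d$.
\end{proposition}

The mechanism is a resonance at $d_2=r_2L^2/\pi^2$. It was discovered in~\cite{LNY04}, and on an interval the proposition is due to Ni, Wu and Xu~\cite{NWX}, see also~\cite{LNY15}. We give a short proof valid for all rectangular domains. The parameter $\gamma$ below is there to handle domains such as the square, whose first eigenvalue is multiple.

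\subsection{Existence}

Since $\rho_2<0$, we can define $m>1$ by $m^2=r_1b_2/(a_1r_2)$. Let
\begin{equation*}
\tau=\frac{r_2}{b_2},\quad t=\sqrt{1-m^{-2}},\quad e(x)=\cos\frac{\pi x}{L},\quad V_0=1+te,\quad K=\frac{2m^2}{m+1},\quad \gamma=\frac{a_2}{r_2K}.
\end{equation*}
The means $I_j=\av{V_0^{-j}}$ satisfy $I_1=m$ and $I_2=m^3$. Therefore
\begin{equation}
\label{eq:I}
r_1I_1=a_1\tau I_2,\qquad \av{e/V_0}=\frac{1-m}{t}=-\frac{Kt}{2}.
\end{equation}
For small $s>0$ we take $d_1=\gamma/s$, $d_{12}=s^{-3}$ and $d_{11}=d_{21}=d_{22}=0$, and we treat $d_2$ as an unknown. With $v=sV$ and $w=u(V+\gamma s)$, the steady states solve
\begin{equation}
\label{eq:rare}
w''+s^2f=0,\qquad d_2V''+r_2V-b_2(w-\gamma su)-sa_2V^2=0,
\end{equation}
where $f=u(r_1-a_1u-sb_1V)$. We impose $\av w=\tau$, and we split the first equation into $w''+s^2(f-\av f)=0$ and $\av f=0$.

For $s=0$, the triple $(w,V,d_2)=(\tau,V_0,r_2L^2/\pi^2)$ is a solution, by~\eqref{eq:I}. The derivative of the system at this point is Fredholm of index zero. An element of its kernel has zero $w$ component. Testing the second equation against $e$ shows that its $d_2$ component is zero too, so its $V$ component is a multiple of $e$. But along $V=1+te$ we have $\av f=\tau m(r_1-a_1\tau m^2)$ with $m=(1-t^2)^{-1/2}$, and this function of $t$ has a simple zero at the chosen value. The kernel is thus trivial.

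The implicit function theorem now yields a pattern for small $s>0$, with $w=\tau+O(s^2)$, $V\to V_0$ and $u\to\tau/V_0$. Testing the second equation of~\eqref{eq:rare} against $e$, and using $\av{V_0e}=t/2$, $\av{V_0^2e}=t$ and~\eqref{eq:I}, we get
\begin{equation}
\label{eq:d2}
s^{-1}\big(r_2-d_2\pi^2/L^2\big)\longrightarrow 2a_2+\gamma r_2K=3a_2 .
\end{equation}

\subsection{Stability}

Let $\psi$ and $\phi$ be the perturbations of $w$ and $V$, and let $\hat u=(\psi-u\phi)/(V+\gamma s)$ be that of $u$. The eigenvalue problem is
\begin{subequations}
\begin{align}
\lambda\hat u&=s^{-2}(\psi''-\mu\psi)+(r_1-2a_1u-sb_1V)\hat u-sb_1u\phi,\label{eq:rarea}\\
\lambda\phi&=d_2(\phi''-\mu\phi)+(r_2-2sa_2V)\phi-b_2\psi+b_2\gamma s\hat u.\label{eq:rareb}
\end{align}
\end{subequations}
Suppose that, along a sequence $s\to0$, it has solutions with $\Re\lambda\geq0$ and $\Vert\phi\Vert_2+\Vert\psi\Vert_2=1$. Testing~\eqref{eq:rareb} against $\phi^*$ gives $(|\lambda|+\mu)\Vert\phi\Vert_2\leq C$. Testing~\eqref{eq:rarea} against $\psi^*$ then gives $(|\lambda|+\mu)\Vert\psi\Vert_2\leq C$.

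We may therefore assume that $\mu$ is fixed and that $\lambda\to\lambda_0$. By~\eqref{eq:rarea}, $\psi$ is a constant up to $O(s^2)$, and this constant can be taken to be zero if $\mu>0$. Along a subsequence, $(\phi,\psi)$ converges uniformly to a nonzero pair $(\phi_0,\eta)$, where $\eta$ is a constant and
\begin{equation}
\label{eq:rarelim}
\lambda_0\phi_0=\frac{r_2L^2}{\pi^2}(\phi_0''-\mu\phi_0)+r_2\phi_0-b_2\eta .
\end{equation}

If $\mu>0$ then $\eta=0$, and $\lambda_0=r_2(1-j^2-\mu L^2/\pi^2)$ for some integer $j\geq0$. By~\eqref{eq:mu}, this forces $j=0$ and $\mu=\pi^2/L^2$. After rescaling, $\phi\to1$ and $\hat u\to-\tau/V_0^2$. The mean of~\eqref{eq:rareb} and~\eqref{eq:d2} give
\begin{equation*}
\frac\lambda s\longrightarrow3a_2-2a_2-\gamma r_2I_2=a_2\Big(1-\frac{m(m+1)}{2}\Big)<0,
\end{equation*}
which is a contradiction.

If $\mu=0$, then~\eqref{eq:rarelim} gives $\phi_0=A_0+A_1e$, with $\lambda_0A_1=0$ and $b_2\eta=(r_2-\lambda_0)A_0$. The mean of~\eqref{eq:rarea} gives
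\begin{equation*}
\big\langle(\lambda_0-r_1+2a_1\tau/V_0)(\eta/V_0-\tau\phi_0/V_0^2)\big\rangle=0 .
\end{equation*}
When $\lambda_0=0$, the pair $(V_0,\tau)$ satisfies these relations. Subtracting a multiple of it in that case, we can assume $A_1=0$. By~\eqref{eq:I}, the last relation becomes
\begin{equation*}
A_0\left[\frac{I_1}{r_2}\lambda_0^2+\Big(I_2-I_1+\frac{r_1I_1}{r_2}\Big)\lambda_0+r_1\Big(\frac{2I_1I_3}{I_2}-I_1-I_2\Big)\right]=0.
\end{equation*}
The three coefficients are positive, because $I_2>I_1$ and $I_1I_3\geq I_2^2$. Hence $A_0=0$. It follows that $\lambda_0=0$ and that, after rescaling, the original limit is $(\phi_0,\eta)=(V_0,\tau)$. In particular $\hat u\to0$. Testing~\eqref{eq:rareb} against $e$ now gives $\lambda/s\to3a_2-4a_2<0$. This contradiction proves Proposition~\ref{prop:rare}.

\section{Steady states with many layers}
\label{sec:layers}

In this section we assume $\rho_1>0$ and $b_2>0$, and we take
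\begin{equation}
\label{eq:d}
d_1=\eps\delta^{-4},\qquad d_{12}=\delta^{-4},\qquad d_{21}=\delta^2,\qquad d_2=d_{11}=d_{22}=0.
\end{equation}
Note that $\det D\Phi=d_1d_{21}u>0$.

\begin{proposition}
\label{prop:layers}
There exist $\eps,u_0,u_+,v_+>0$ with the following property. For every $k\geq1$ and every small enough $\delta$, system~\eqref{eq:SKT} with coefficients~\eqref{eq:d} has a stable pattern depending only on $x$. As $\delta\to0$, this pattern converges pointwise, outside of $k$ points, to a step function with exactly $k$ jumps between the values $(u_+,v_+)$ and $(u_0,0)$.
\end{proposition}

Layered solutions of the SKT system go back to~\cite{MNTT,Kan}, and the reduction of the small eigenvalues to a finite matrix is in the spirit of~\cite{NF}. The existence proof has the same structure as the validation in~\cite{Bre}, with all the bounds obtained by hand.

\subsection{Notations and choice of the two phases}

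Set $p=uv$ and $w=u(\eps+v)$, so that $\Phi=(\delta^{-4}w,\delta^2p)$. We regard
\begin{equation*}
u=\frac{w-p}{\eps},\qquad v=\frac{\eps p}{w-p},
\end{equation*}
and hence also $f$ and $g$, as smooth functions of $(p,w)$ on $\{p<w\}$. Subscripts $p$ and $w$ denote partial derivatives in these variables. In particular,
\begin{equation}
\label{eq:vp}
v_p=\frac{\eps+v}{\eps u}>0,\qquad v_w=-\frac{v}{\eps u}.
\end{equation}
The steady states solve
\begin{equation}
\label{eq:steady}
\delta^{-4}w''+f(p,w)=0,\qquad\delta^2p''+g(p,w)=0.
\end{equation}
We look for solutions with $w$ close to a constant $\tau$, and with $p$ switching between two zeros $p_+$ and $p_0=0$ of $g(\cdot,\tau)$. For $i\in\{+,0\}$, we write $u_i$, $v_i$, $f_i$ for the values of $u$, $v$, $f$ at $(p_i,\tau)$, and we set
\begin{equation*}
\phi_i(\lambda)=-\frac{g_w-\lambda v_w}{g_p-\lambda v_p},\qquad E_i(\lambda)=\frac{\lambda}{\eps}-f_w-\Big(\frac\lambda\eps+f_p\Big)\phi_i(\lambda),
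\end{equation*}
with all derivatives evaluated at $(p_i,\tau)$.

\begin{lemma}
\label{lem:phases}
There exist $\eps>0$ and $0<p_+<\tau$ such that the following hold.
\begin{enumerate}
\item[(a)] The function $g(\cdot,\tau)$ vanishes at $0$, at $p_+$ and at exactly one point in between. Moreover $g_p<0$ at $0$ and $p_+$, and $\int_0^{p_+}g(p,\tau)\,dp=0$.
\item[(b)] $J:=-\int_0^{p_+}g_w(p,\tau)\,dp>0$.
\item[(c)] $f_+>0>f_0$. We define $\alpha\in(0,1)$ by $\alpha f_++(1-\alpha)f_0=0$, and we set $[f]=f_+-f_0$.
\item[(d)] The function $E=\alpha E_++(1-\alpha)E_0$ satisfies $\Re E(\lambda)>0$ whenever $\Re\lambda\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
At fixed $w$ we have $p=wv/(\eps+v)$, $dp=\eps w(\eps+v)^{-2}dv$ and
\begin{equation*}
g=\frac{v}{\eps+v}\big((r_2-a_2v)(\eps+v)-b_2w\big).
\end{equation*}
Let $w=\tau$ be small and $0<\eps\leq b_2\tau/r_2$. The quadratic factor has roots $0\leq v_-<v_+$, with $v_-=0$ only if $\eps=b_2\tau/r_2$, and $v_+\to r_2/a_2$ as $\tau\to0$. We have $\int_0^{p_+}g\,dp=\eps\tau I$, where
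\begin{equation*}
I=\int_0^{v_+}\frac{v(r_2-a_2v)}{(\eps+v)^2}\,dv-b_2\tau\int_0^{v_+}\frac{v}{(\eps+v)^3}\,dv .
\end{equation*}
As $\eps\to0$, the first integral is equivalent to $r_2\log(1/\eps)$ and the second one to $1/(2\eps)$. Thus, for fixed $\tau$, $I<0$ when $\eps$ is small. On the other hand $I>0$ when $\eps=b_2\tau/r_2$. We choose $\eps=\eps(\tau)$ in between so that $I=0$, which gives (a).

Now differentiate $\eps\tau I$ with respect to $\tau$ at fixed $\eps$. Since $I=0$ and $g$ vanishes at the upper limit, we get $J=\eps\tau b_2\int_0^{v_+}v(\eps+v)^{-3}dv$, which proves (b).

As $\tau\to0$, the equality $I=0$ forces $u_0=\tau/\eps\to\infty$, while $u_+=\tau/(\eps+v_+)\to0$. Hence $f_0<0$ and $f_+/u_+\to\rho_1>0$, which proves (c) for small $\tau$.

To compute $E_i$, consider the perturbation $(\phi_i(\lambda),1)$ of $(p,w)$. The corresponding perturbations $\hat u,\hat v,\hat f,\hat g$ satisfy $(\eps+v_i)\hat u+u_i\hat v=1$ and $\lambda\hat v=\hat g$, and we have $E_i=\lambda\hat u-\hat f$. For $i=0$ this gives $\hat v=0$ and $\hat u=u_0/\tau$. For $i=+$, with $\kappa=b_2u_+v_+/(\eps+v_+)$, it gives
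\begin{equation*}
\hat u=\frac{u_+}{\tau}\,\frac{\lambda+a_2v_+}{\lambda+a_2v_+-\kappa},\qquad\hat v=-\frac{u_+}{\tau}\,\frac{b_2v_+}{\lambda+a_2v_+-\kappa}.
\end{equation*}
In both cases $\hat f=(f_i/u_i-a_1u_i)\hat u-b_1u_i\hat v$. Let $m_+=\alpha u_+$ and $m_0=(1-\alpha)u_0$. By the definition of $\alpha$,
\begin{equation*}
\tau E(\lambda)=(m_++m_0)\lambda+a_1(m_+u_++m_0u_0)+m_+\frac{\kappa(\lambda-f_+/u_++a_1u_+)-b_1b_2u_+v_+}{\lambda+a_2v_+-\kappa}.
\end{equation*}
As $\tau\to0$, the last fraction is $O(u_+)$ uniformly for $\Re\lambda\geq0$. Moreover $a_1m_0u_0\geq(1-\alpha)|f_0|=m_+f_+/u_+$. Therefore $\tau\Re E\geq m_+(\rho_1+o(1))$, and (d) holds for small $\tau$.
\end{proof}

\begin{remark}
\label{rem:d21}
In the triangular case $d_{21}=d_{22}=0$, the balance condition in (a) is replaced by $\int_0^{v_+}g\,dv=0$. This forces $v_->v_+/3$, hence $v_+<3r_2/(4a_2)$. In example~\eqref{eq:example}, one can then have $f_+>0$ only if $b>1/3$. The cross-diffusion term $d_{21}$ introduces the weight $(\eps+v)^{-2}$, which lets $v_+$ approach $r_2/a_2$ and removes this obstruction.
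\end{remark}

From now on $\eps$ and $\tau$ are fixed. By (a), the equation $P''+g(P,\tau)=0$ has a solution on $\R$ with $P'<0$, $P(-\infty)=p_+$ and $P(+\infty)=0$, and the convergence is exponential. With coefficients evaluated at $(P,\tau)$, we have
\begin{equation}
\label{eq:integrals}
\int_\R g_wP'=J,\qquad\int_\R f_pP'=-[f],\qquad M:=\int_\R v_pP'^2>0.
\end{equation}

\subsection{The approximate solution}

Fix $k\geq1$ and let $\ell=L/k$. Let $\chi$ be a smooth cutoff function with compact support in $(0,\ell)$, equal to $1$ near $\alpha\ell$. On $(0,\ell)$ we define
\begin{equation*}
\bar p(x)=\chi(x)P\Big(\frac{x-\xi}{\delta}\Big)+(1-\chi(x))\,p_+\mathbf 1_{\{x<\alpha\ell\}},\qquad Z(x)=\chi(x)P'\Big(\frac{x-\xi}{\delta}\Big).
\end{equation*}
For $\xi$ near $\alpha\ell$ we have $\int_0^\ell f(\bar p,\tau)=[f](\xi-\alpha\ell)+O(\delta)$. We can thus choose $\xi=\alpha\ell+O(\delta)$ so that this integral vanishes.

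We extend $\bar p$ and $Z$ as even $2\ell$-periodic functions. For $1\leq j\leq k$, let $Z_j$ be equal to $Z$ on the cell $\mathcal C_j=((j-1)\ell,j\ell)$ and to zero on the rest of $(0,L)$. Let $\sigma_j=(-1)^{j-1}$, and let $x_j\in\mathcal C_j$ be the image of $\alpha\ell$ under the reflections. Coefficients evaluated at $(\bar p,\tau)$ carry a bar. The quantities
\begin{equation*}
\delta^2\bar p''+g(\bar p,\tau),\qquad\delta^2Z_j''+\bar g_pZ_j,\qquad(\delta\bar p'-\sigma_jZ_j)|_{\mathcal C_j}
\end{equation*}
are all $O(e^{-c/\delta})$. Any function $\phi$ on $(0,L)$ can be written uniquely as
\begin{equation*}
\phi=\sum_jy_jZ_j+\phi^\perp,\qquad\int\bar v_pZ_j\phi^\perp=0\quad\text{for all }j.
\end{equation*}

\subsection{Derivation of the linear bounds}

In the next two lemmas $\Lambda$ is an arbitrary fixed number, $\Re\lambda\geq0$, $|\lambda|\leq\Lambda$, $\delta$ is small, and $\phi$ satisfies Neumann conditions.

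\begin{lemma}
\label{lem:scalar}
Let $h=\delta^2\phi''+(\bar g_p-\lambda\bar v_p)\phi$, on $(0,L)$ or on a single cell. Then
\begin{equation*}
\Vert\phi^\perp\Vert+|\lambda||y|\leq C\big(\Vert h\Vert+e^{-c/\delta}|y|\big).
\end{equation*}
\end{lemma}
\begin{proof}
Testing against $Z_j/\delta$ gives
\begin{equation}
\label{eq:proj}
\lambda y_j(M+o(1))=-\delta^{-1}\int hZ_j+O(e^{-c/\delta})\Vert\phi\Vert .
\end{equation}
Let $h^\perp=\delta^2(\phi^\perp)''+(\bar g_p-\lambda\bar v_p)\phi^\perp$. By~\eqref{eq:proj}, both $|\lambda||y|$ and $\Vert h^\perp\Vert$ are at most $C(\Vert h\Vert+e^{-c/\delta}\Vert\phi\Vert)$. It is therefore enough to prove that $\Vert\phi^\perp\Vert\leq C\Vert h^\perp\Vert$.

If this fails, there is a sequence $\delta\to0$ with $\Vert\phi^\perp\Vert=1$, $\Vert h^\perp\Vert\to0$ and $\lambda\to\lambda_0$. Rescale by $\delta$ around a maximum point of $|\phi^\perp|$. In the limit we obtain a bounded nonzero solution of $\phi''+(g_p-\lambda_0v_p)\phi=0$ on $\R$. The coefficients are evaluated at $0$, at $p_+$, or, up to a translation and a reflection, along $P$.

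The first two cases are impossible, since $\Re(g_p-\lambda_0v_p)<0$ at $0$ and $p_+$. In the third case, the same inequality shows that $\phi$ decays exponentially, and so
\begin{equation*}
\lambda_0\int v_p|\phi|^2=-\int\big(|\phi'|^2-g_p|\phi|^2\big).
\end{equation*}
Since $P'$ does not vanish, it is the ground state of $-\partial^2-g_p$. The right-hand side is thus negative unless $\phi$ is a multiple of $P'$. This last possibility is excluded by the orthogonality condition, which passes to the limit.
\end{proof}

The largest eigenvalue of the self-adjoint problem $\delta^2\phi''+\bar g_p\phi=\lambda\bar v_p\phi$ is at most $\max(\bar g_p/\bar v_p)$. By Lemma~\ref{lem:scalar} with $h=0$, it is in fact at most $Ce^{-c/\delta}$. Consequently
\begin{equation}
\label{eq:form}
\int_0^L\big(\delta^2|\phi'|^2-\bar g_p|\phi|^2\big)\geq-Ce^{-c/\delta}\Vert\phi\Vert_2^2 .
\end{equation}

\begin{lemma}
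\label{lem:shadow}
For $\phi$ defined on $(0,\ell)$ and $\eta\in\mathbb C$, let
\begin{align*}
h&=\delta^2\phi''+(\bar g_p-\lambda\bar v_p)\phi+(\bar g_w-\lambda\bar v_w)\eta,\\
\omega&=\int_0^\ell\big((\bar f_p+\lambda/\eps)\phi+(\bar f_w-\lambda/\eps)\eta\big).
\end{align*}
Then $\Vert\phi\Vert+|\eta|\leq C\delta^{-1}(\Vert h\Vert+|\omega|)$.
\end{lemma}
\begin{proof}
Write $\phi=yZ+\phi^\perp$. We prove the stronger bound
\begin{equation*}
\Vert\phi^\perp\Vert+(|\lambda|+\delta)|y|+|\eta|\leq C(\Vert h\Vert+|\omega|).
\end{equation*}
Suppose that along a sequence $\delta\to0$ the left-hand side equals $1$, while $h$ and $\omega$ tend to $0$. We may assume that $\lambda\to\lambda_0$, $\eta\to\eta_0$, $\lambda y\to z_1$ and $\delta y\to z_2$. Note that $\lambda_0z_2=0$. Lemma~\ref{lem:scalar} gives $\Vert\phi^\perp\Vert+|\lambda y|\leq C|\eta|+o(1)$, so we reach a contradiction if we show that $\eta_0=z_2=0$.

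Rescale around a point $x\neq\alpha\ell$. The limit equation has constant coefficients and a unique bounded solution. Hence $\phi^\perp(x)\to\phi_i(\lambda_0)\eta_0$, with $i=+$ if $x<\alpha\ell$ and $i=0$ otherwise. By dominated convergence and~\eqref{eq:integrals}, $\omega\to0$ gives
\begin{equation*}
\ell E(\lambda_0)\eta_0=-[f]z_2 .
\end{equation*}
If $\lambda_0\neq0$ then $z_2=0$, and $\eta_0=0$ by Lemma~\ref{lem:phases}(d). If $\lambda_0=0$, we apply~\eqref{eq:proj} with $h-(\bar g_w-\lambda\bar v_w)\eta$ in place of $h$, and find $Mz_1=J\eta_0$. Then
\begin{equation*}
0\leq\lim\delta|y|^2\Re\lambda=\Re(z_1z_2^*)=-\frac{J[f]}{M\ell E(0)}|z_2|^2 ,
\end{equation*}
so again $z_2=\eta_0=0$.
\end{proof}

\subsection{The fixed point problem}

We solve~\eqref{eq:steady} on $(0,\ell)$ with $p=\bar p+\phi$, $w=\tau+\eta+\tilde w$ and $\av{\tilde w}=0$. The system is equivalent to
\begin{equation*}
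-\tilde w''=\delta^4(f-\av f),\qquad\delta^2p''+g=0,\qquad\int_0^\ell f=0 .
\end{equation*}
For $(\phi,\eta)$ in a small fixed ball of $C^0\times\R$, the contraction principle solves the first equation for $\tilde w$. The size of $\tilde w$ and its Lipschitz constant with respect to $(\phi,\eta)$ are both $O(\delta^4)$.

The other two equations take the form $\mathcal L(\phi,\eta)=\mathcal N(\phi,\eta)$, where $\mathcal L(\phi,\eta)=(h,\omega)$ is the operator of Lemma~\ref{lem:shadow} with $\lambda=0$. It is injective and Fredholm of index zero, so it is invertible, and $\Vert\mathcal L^{-1}\Vert\leq C/\delta$ on $C^0\times\R$. The remainder satisfies $\mathcal N(0,0)=O(\delta^4)$, and its Lipschitz constant on the ball of radius $r$ is $O(r+\delta^4)$. Hence $\mathcal L^{-1}\mathcal N$ is a contraction on a ball of radius $C\delta^3$.

After reflection we obtain a solution of~\eqref{eq:steady} on $(0,L)$, with
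\begin{equation}
\label{eq:close}
\Vert p-\bar p\Vert+\Vert w-\tau\Vert=O(\delta^3),\qquad p'=\sigma_j\delta^{-1}Z_j+O(\delta^2)\quad\text{on }\mathcal C_j .
\end{equation}
The second estimate follows from the first one and from $\delta^2(p-\bar p)''=O(\delta^3)$, by interpolation. Integrating the equation for $w$, we also see that $\delta^{-4}w'$ converges uniformly to a continuous function $W$ such that
\begin{equation}
\label{eq:W}
W(x_j)=-\sigma_j\alpha\ell f_+=-\sigma_j\alpha(1-\alpha)\ell[f].
\end{equation}

Let us check positivity. By~\eqref{eq:close}, $u$ is bounded below by a positive constant. The function $g/p$ is smooth, and negative near $(0,\tau)$. At a negative minimum of $p$ we would therefore have $p''<0$, so $p\geq0$. A zero of $p$ would then be a double zero and would force $p\equiv0$. Thus $p>0$, and we have a pattern with the announced limit.

Finally, $q=\delta p'/p$ satisfies $\delta q'+q^2=-g/p$ and vanishes at $0$ and $L$. Evaluating this equation at an extremum of $q$ gives
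\begin{equation}
\label{eq:harnack}
\delta|p'|\leq Cp .
\end{equation}

\subsection{Stability}

Let $\phi$ and $\psi$ be the perturbations of $p$ and $w$. The eigenvalue problem is
\begin{subequations}
\label{eq:eig}
\begin{align}
\lambda(\psi-\phi)/\eps&=\delta^{-4}(\psi''-\mu\psi)+f_p\phi+f_w\psi,\label{eq:eiga}\\
\lambda(v_p\phi+v_w\psi)&=\delta^2(\phi''-\mu\phi)+g_p\phi+g_w\psi.\label{eq:eigb}
\end{align}
\end{subequations}
Suppose that it has nonzero solutions with $\Re\lambda\geq0$ along a sequence $\delta\to0$. We derive a contradiction in four steps.

\subsubsection{A bound on $\lambda$}

We use the weight $\varrho=u/v=u^2/p$, which is suggested by the entropy structure of the system~\cite{CJ}. Test~\eqref{eq:eiga} against $\psi^*$ and~\eqref{eq:eigb} against $\varrho\phi^*$, and add the results. By~\eqref{eq:vp}, we obtain
\begin{equation*}
\lambda Q+G=-\delta^2\int\varrho'\phi'\phi^*+\int\big((f_p\phi+f_w\psi)\psi^*+\varrho(g_p\phi+g_w\psi)\phi^*\big),
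\end{equation*}
where
\begin{equation*}
Q=\int\Big(\frac{|\psi-\phi|^2}{\eps}+\frac{|\phi|^2}{v}\Big),\qquad G=\int\Big(\delta^{-4}(|\psi'|^2+\mu|\psi|^2)+\delta^2\varrho(|\phi'|^2+\mu|\phi|^2)\Big).
\end{equation*}
We have $\delta|\varrho'|\leq C\varrho$ by~\eqref{eq:harnack}, and $\varrho g_w$ is bounded because $g(0,w)=0$. The right-hand side is thus at most $G/2+CQ$ in modulus. Since $\Re\lambda\geq0$, we have $|\lambda Q+G|\geq(|\lambda|Q+G)/2$. Hence $|\lambda|$ is bounded independently of $\delta$ and $\mu$, and Lemmas~\ref{lem:scalar} and~\ref{lem:shadow} apply.

\subsubsection{Transverse modes}

Suppose that $\mu>0$. By~\eqref{eq:mu} and~\eqref{eq:eiga}, $\Vert\psi\Vert_2\leq C\delta^4\Vert\phi\Vert_2$, so $\phi\neq0$. Test~\eqref{eq:eigb} against $\phi^*$ and take real parts. Using~\eqref{eq:form} and~\eqref{eq:close}, we get $\delta^2\mu\leq C\delta^3$, which contradicts~\eqref{eq:mu}. Therefore $\mu=0$.

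\subsubsection{Modes with the symmetry of the pattern}

Let $\Pi\phi(x)=k^{-1}\sum_{j=0}^{k-1}\phi(x+2j\ell)$. The coefficients of~\eqref{eq:eig} are even and $2\ell$-periodic, so $(\Pi\phi,\Pi\psi)$ solves~\eqref{eq:eig} on $(0,\ell)$ with Neumann conditions. Let $\eta=\av{\Pi\psi}=\av\psi$ and $S=\Vert\Pi\phi\Vert+|\eta|$.

By~\eqref{eq:eiga}, $\Vert\Pi\psi-\eta\Vert\leq C\delta^4S$. Then~\eqref{eq:eigb}, the integral of~\eqref{eq:eiga} and~\eqref{eq:close} show that the pair $(\Pi\phi,\eta)$ satisfies $\Vert h\Vert+|\omega|\leq C\delta^3S$, in the notation of Lemma~\ref{lem:shadow}. That lemma gives $S\leq C\delta^2S$, so $S=0$. In particular $\av\psi=0$.

\subsubsection{Interaction between the layers}

Since $\av\psi=0$, equation~\eqref{eq:eiga} gives $\Vert\psi\Vert+\Vert\psi'\Vert\leq C\delta^4\int|\phi|$. We can thus apply Lemma~\ref{lem:scalar} to~\eqref{eq:eigb}, with $\Vert h\Vert\leq C\delta^3\Vert\phi\Vert$. It shows that $y\neq0$ and that, with the normalization $|y|=1$,
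\begin{equation*}
\Vert\phi^\perp\Vert+|\lambda|=O(\delta^3).
\end{equation*}
Hence $\int|\phi|=O(\delta)$, and $\delta^{-5}\psi$ is bounded in $C^1$. Along a subsequence, $y$ converges to a unit vector, still denoted by $y$, and $\delta^{-5}\psi$ converges uniformly to a function $\Psi$.

By~\eqref{eq:eiga} and~\eqref{eq:integrals}, $\Psi''$ is a sum of Dirac masses $[f]y_j$ at the points $x_j$, and $\Psi$ satisfies Neumann conditions. Setting $Y_j=y_1+\dots+y_j$ and $Y_0=0$, we get
\begin{equation}
\label{eq:Psi}
Y_k=0,\qquad\Psi'=[f]Y_j\quad\text{on }(x_j,x_{j+1}).
\end{equation}

The function $p'$ vanishes at the ends of each cell and solves $\delta^2(p')''+g_pp'+g_ww'=0$. Testing~\eqref{eq:eigb} against $p'$ on $\mathcal C_j$ therefore gives the exact identity
\begin{equation*}
\lambda\int_{\mathcal C_j}(v_p\phi+v_w\psi)p'=\int_{\mathcal C_j}g_w\psi p'-\int_{\mathcal C_j}g_ww'\phi+\big[g\phi\big]_{(j-1)\ell}^{j\ell}.
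\end{equation*}
The boundary term is $O(\delta^6)$, because $g$ and $\phi$ are both $O(\delta^3)$ at the ends of the cell. We evaluate the integrals with~\eqref{eq:integrals}, \eqref{eq:close} and~\eqref{eq:W}, and multiply by $\sigma_j\delta^{-5}$. This yields
\begin{equation*}
\delta^{-5}\lambda\,(My_j+o(1))=J\big(\Psi(x_j)+\alpha(1-\alpha)\ell[f]\,y_j\big)+o(1).
\end{equation*}
Multiply by $y_j^*$ and sum over $j$. Summation by parts and~\eqref{eq:Psi} give
\begin{equation*}
\delta^{-5}\lambda\longrightarrow-\frac{J[f]}{M}\,H,\qquad H=\sum_{j=1}^{k-1}(x_{j+1}-x_j)|Y_j|^2-\alpha(1-\alpha)\ell\sum_{j=1}^k|Y_j-Y_{j-1}|^2 .
\end{equation*}
Quadratic forms of this kind also govern lamellar phases of diblock copolymers, see~\cite{RW}. Let $\beta_j=1-\alpha$ for odd $j$ and $\beta_j=\alpha$ for even $j$. Then $x_{j+1}-x_j=2\beta_j\ell$ and $\beta_j+\beta_{j-1}=1$. Since $Y_0=Y_k=0$,
\begin{equation*}
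\frac H\ell=\sum_{j=1}^k\Big(\beta_j|Y_j|^2+\beta_{j-1}|Y_{j-1}|^2-\beta_j\beta_{j-1}|Y_j-Y_{j-1}|^2\Big)=\sum_{j=1}^k\big|\beta_jY_j+\beta_{j-1}Y_{j-1}\big|^2 .
\end{equation*}
If $H$ were zero, all the $Y_j$ would vanish by induction, whereas $|y|=1$. Thus $H>0$, which contradicts $\Re\lambda\geq0$. Proposition~\ref{prop:layers} is proved.

\section{The two exceptional cases}
\label{sec:non}

In this section $d$ is admissible, and $\Omega$ is either rectangular or a bounded connected $C^2$ domain.

\subsection{No competition between the species}

The following result is essentially contained in~\cite{CJ}. We recall the argument in order to cover all admissible $d$.

\begin{proposition}
\label{prop:b0}
If $b_1=b_2=0$, then~\eqref{eq:SKT} has no pattern.
\end{proposition}
\begin{proof}
Let $(u,v)$ be a positive steady state, and assume first that $d_{12},d_{21}>0$. Test the two equations against $d_{21}\log(a_1u/r_1)$ and $d_{12}\log(a_2v/r_2)$ respectively. The reaction terms have a sign, and we get
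\begin{equation*}
\int_\Omega\Big(d_{21}(d_1+2d_{11}u)\frac{|\nabla u|^2}{u}+d_{12}(d_2+2d_{22}v)\frac{|\nabla v|^2}{v}+d_{12}d_{21}\frac{|\nabla(uv)|^2}{uv}\Big)\leq0 .
\end{equation*}
Hence $u$ and $v$ are constant. If $d_{21}=0$, testing the second equation against $\log(a_2v/r_2)$ shows that $v$ is constant, and the first equation is then treated in the same way. The case $d_{12}=0$ is symmetric.
\end{proof}

\subsection{Proportional growth rates}

\begin{proposition}
\label{prop:deg}
If $\rho_1=\rho_2=0$, then~\eqref{eq:SKT} has no pattern.
\end{proposition}

Here the constant steady states form a segment, part of which may be Turing unstable. We argue on the supporting lines of the range of $\Phi(U)$, in the spirit of the invariant regions of~\cite{Wei}. We use two standard forms of the maximum principle, for a function $z\in C^2(\overline\Omega)$ satisfying Neumann conditions.
\begin{itemize}
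\item[(M1)] At every maximum point of $z$ we have $-\Delta z\geq0$.
\item[(M2)] If $\max z=0$ and $-\Delta z\leq C|z|$, then $z\equiv0$.
\end{itemize}

\subsubsection{Notations}

After rescaling $u$, $v$ and the two equations, the steady states solve
\begin{equation*}
-\Delta\Phi_1=u(1-u-v),\qquad-\Delta\Phi_2=v(1-u-v),
\end{equation*}
with new admissible coefficients. Suppose that there is a pattern. Its range $\mathcal K\subset(0,\infty)^2$ is compact and is not a single point. Since $\Phi$ is quadratic,
\begin{equation*}
\Phi(X)-\Phi(X')=D\Phi\Big(\frac{X+X'}{2}\Big)(X-X').
\end{equation*}
As $\det D\Phi>0$, it follows that $|\Phi(X)-\Phi(X')|\geq c|X-X'|$ on $\mathcal K$.

\begin{lemma}
\label{lem:corner}
No point $X\in\mathcal K$ with $u+v=1$ is an extremum point over $\mathcal K$ of two independent linear combinations of $\Phi_1$ and $\Phi_2$.
\end{lemma}
\begin{proof}
Otherwise, change signs and subtract constants so that both combinations have maximum $0$, attained at $X$. Their sum $z$ satisfies $|z|\geq c|U-X|$, while $|\Delta z|\leq C|1-u-v|\leq C|U-X|$. By (M2), $z\equiv0$, so $U\equiv X$.
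\end{proof}

For $\theta\in[0,1]$, let $\Sigma=\Phi_1+\Phi_2$, $c_\theta=(1-\theta)d_{21}-\theta d_{12}$ and
\begin{equation*}
\zeta_\theta=\Phi_2-\theta\Sigma=(1-\theta)(d_2v+d_{22}v^2)-\theta(d_1u+d_{11}u^2)+c_\theta uv .
\end{equation*}
Along the pattern we have
\begin{equation*}
-\Delta\zeta_\theta=h_\theta:=(1-u-v)\big((1-\theta)v-\theta u\big).
\end{equation*}
By (M1), every maximizer of $\zeta_\theta$ over $\mathcal K$ belongs to one of the sets
\begin{equation*}
A_\theta=\{u+v\leq1,\ (1-\theta)v\geq\theta u\},\qquad B_\theta=\{u+v\geq1,\ (1-\theta)v\leq\theta u\}.
\end{equation*}
Note that $u\leq1-\theta$ on $A_\theta$, that $u\geq1-\theta$ on $B_\theta$, and that these sets meet only at $X_\theta=(1-\theta,\theta)$.

Choose $\theta_c\in[0,1]$ with $c_{\theta_c}=0$. For $\theta<\theta_c$ we have $c_\theta\geq0$, so $\partial_v\zeta_\theta>0$. Moreover, at any point of $(0,\infty)^2$ and for any vector $e=(e_u,e_v)$,
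\begin{equation}
\label{eq:mono}
\nabla\Phi_1\cdot e>0\ \text{ and }\ e_u\leq0\quad\Longrightarrow\quad\nabla\zeta_\theta\cdot e>0 .
\end{equation}
Indeed, the two assumptions give $ve_u+ue_v>0$, and then $e_v>0$.

\subsubsection{Location of the maximizers}

\begin{lemma}
\label{lem:sweep}
The function $\zeta_{\theta_c}$ has a maximizer over $\mathcal K$ at which $u+v\leq1$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the set of those $\theta$ for which $\zeta_\theta$ has a maximizer in $A_\theta$. It is closed. It contains all small $\theta$, for which $B_\theta\cap\mathcal K=\emptyset$. Let $[0,\theta]$ be the largest interval starting at $0$ contained in $\Theta$, and suppose that $\theta<\theta_c$.

\emph{Step 1: $X_\theta$ is the only maximizer of $\zeta_\theta$.} There are sequences $\theta_n^-\uparrow\theta$ and $\theta_n^+\downarrow\theta$, with $\theta_n^-<\theta<\theta_n^+$, and maximizers $Q_n\in A_{\theta_n^-}$ and $P_n\in B_{\theta_n^+}$ of $\zeta_{\theta_n^-}$ and $\zeta_{\theta_n^+}$ respectively. We may assume that they converge to maximizers $Q\in A_\theta$ and $P\in B_\theta$ of $\zeta_\theta$. Since $\zeta_{\theta'}=\zeta_\theta+(\theta-\theta')\Sigma$, every maximizer $X$ of $\zeta_\theta$ satisfies
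\begin{equation*}
\Sigma(P_n)\leq\Sigma(X)\leq\Sigma(Q_n).
\end{equation*}
If $\Sigma(Q)>\Sigma(P)$, then $\Phi_1(Q)>\Phi_1(P)$, because $\Phi_1=(1-\theta)\Sigma-\zeta_\theta$. Applying~\eqref{eq:mono} at the midpoint of $P$ and $Q$, with $e=Q-P$, gives $\zeta_\theta(Q)>\zeta_\theta(P)$, which is absurd. So $\Sigma$ is constant on the set of maximizers. By the injectivity of $\Phi$, this set is reduced to $P=Q=X_\theta$.

\emph{Step 2: $\partial_u\zeta_\theta\geq\partial_v\zeta_\theta$ at $X_\theta$.} By Lemma~\ref{lem:corner}, $Q_n\neq P_n$. Let $e$ be a limit point of $(Q_n-P_n)/|Q_n-P_n|$. At $X_\theta$ we have
\begin{equation*}
e_u+e_v\leq0,\qquad\nabla\zeta_\theta\cdot e=0,\qquad\nabla\Sigma\cdot e\geq0 .
\end{equation*}
The equality comes from $\zeta_{\theta_n^-}(Q_n)\geq\zeta_{\theta_n^-}(P_n)$ and $\zeta_{\theta_n^+}(Q_n)\leq\zeta_{\theta_n^+}(P_n)$. The last inequality is strict, because $D\Phi$ is invertible. Hence $\nabla\Phi_1\cdot e>0$, and~\eqref{eq:mono} gives $e_u>0$. The claim follows from $e_u\partial_u\zeta_\theta=-e_v\partial_v\zeta_\theta\geq e_u\partial_v\zeta_\theta$.

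\emph{Step 3: behavior near $X_\theta$.} Let $z=\zeta_\theta-\zeta_\theta(X_\theta)$. We claim that, in a neighborhood of $X_\theta$,
\begin{enumerate}
\item[(A)] $z(u,1-u)\leq0$ for $u\leq1-\theta$;
\item[(B)] $\mathcal K$ contains no point with $u>1-\theta$ and $u+v>1$.
\end{enumerate}
Consider $q(\theta',u)=\zeta_{\theta'}(u,1-u)$, which is quadratic in $u$. By Step 2, $q_u(\theta,1-\theta)\geq0$. If this inequality is strict, (A) is clear. A point as in (B) would then satisfy $z(u,v)>z(u,1-u)>0$, which is impossible on $\mathcal K$.

Suppose now that $q_u(\theta,1-\theta)=0$, that is
\begin{equation*}
\theta c_\theta-\theta\big(d_1+2d_{11}(1-\theta)\big)=(1-\theta)(d_2+2d_{22}\theta+c_\theta).
\end{equation*}
Then $c_\theta>2(1-\theta)d_{22}$, so $q_{uu}=2\big((1-\theta)d_{22}-\theta d_{11}-c_\theta\big)<0$. This gives (A).

In this case $e$ is a positive multiple of $(1,-1)$, so $q_{u\theta'}=-\nabla\Sigma\cdot(1,-1)<0$ at $(\theta,1-\theta)$. The maximum point of $q(\theta',\cdot)$ is therefore a continuous and strictly decreasing function of $\theta'$ near $\theta$. Thus every $u$ slightly larger than $1-\theta$ maximizes $q(\theta',\cdot)$ for some $\theta'<\theta$. Since $\zeta_{\theta'}$ increases with $v$ and $\theta'\in\Theta$, we get $\max_{\mathcal K}\zeta_{\theta'}\leq\zeta_{\theta'}(u,1-u)$. This excludes the points $(u,v)$ with $v>1-u$ from $\mathcal K$, and proves (B).

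\emph{Step 4: conclusion.} Consider a point of $\mathcal K$ near $X_\theta$ at which $h_\theta>0$. By (B), it satisfies $u+v<1$ and $u<1-\theta$. By (A),
\begin{equation*}
z(u,v)\leq z(u,1-u)-c(1-u-v)\leq-c(1-u-v).
\end{equation*}
Hence $h_\theta\leq C|z|$ on $\mathcal K$ near $X_\theta$. This also holds on the rest of $\mathcal K$, where $z$ is bounded away from zero by Step 1. Now (M2) gives $z\equiv0$, so $\mathcal K=\{X_\theta\}$. This contradiction shows that $\theta_c\in\Theta$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:deg}}

Exchanging the species replaces $\theta_c$ by $1-\theta_c$ and $\zeta_{\theta_c}$ by its opposite. We may therefore assume $\theta_c<1$. For the same reason, Lemma~\ref{lem:sweep} provides both a maximizer $Q$ and a minimizer $Q'$ of $\zeta_{\theta_c}$ in $\{u+v\leq1\}$.

Let $P$ be a minimizer of $\Phi_1$ over $\mathcal K$. By (M1), every such minimizer satisfies $u+v\geq1$. There is a point $P^\circ$ of the segment $[Q',Q]$ with $\zeta_{\theta_c}(P^\circ)=\zeta_{\theta_c}(P)$. The function $\zeta_{\theta_c}$ is increasing in $v$ and nonincreasing in $u$, and $u+v$ is not larger at $P^\circ$ than at $P$. Hence $P^\circ\leq P$ componentwise.

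Since $\Phi_1$ is a product of two positive affine functions, it is log-concave, and so
\begin{equation*}
\min\big(\Phi_1(Q),\Phi_1(Q')\big)\leq\Phi_1(P^\circ)\leq\Phi_1(P).
\end{equation*}
Thus one of the points $Q$, $Q'$ minimizes $\Phi_1$, and consequently lies on the line $u+v=1$. It is an extremum point of both $\Phi_1$ and $\zeta_{\theta_c}$, which are independent because $\theta_c<1$. This contradicts Lemma~\ref{lem:corner}.\qed

\section{Proofs of the main results}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:many}]
Up to exchanging the species, we have $\rho_1>0$. If $b_2=0$, then $b_1>0$ and $\rho_2=r_2>0$, and we exchange them again. We may thus assume $\rho_1>0$ and $b_2>0$. Apply Proposition~\ref{prop:layers} for $k=1,\dots,N$, with the same small $\delta$. The $N$ stable patterns obtained are distinct, since their limits are. By Lemma~\ref{lem:open}, they persist in a neighborhood of the vector~\eqref{eq:d}, and this neighborhood meets $(0,\infty)^6$.
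\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (ii) implies (i), and (i) implies (iii) by Propositions~\ref{prop:b0} and~\ref{prop:deg}. Assume (iii). If $\max(\rho_1,\rho_2)>0$, then (ii) follows from Theorem~\ref{th:many}. Otherwise one of the two invasion rates is negative, say $\rho_2$, and (ii) follows from Proposition~\ref{prop:rare} and Lemma~\ref{lem:open}.
\end{proof}

\end{document}
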